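\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{Mthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem*{definition}{Definition}
\newtheorem*{question}{Question}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Per}{\mathrm{Per}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\id}{\mathrm{id}}

\title{Local diffeomorphisms whose periodic points are uniformly repelling need not be expanding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a positive lower bound for the Lyapunov exponents of all periodic points of a local diffeomorphism does not force expansion on the closure of these points. There are real-analytic counterexamples in every dimension $n\ge3$. In every dimension $n\ge2$ there is a volume-preserving $\mathrm C^1$ counterexample which is conjugate to $z\mapsto2z$, has the same return derivatives as this linear map at all periodic points, and has a negative Lyapunov exponent almost everywhere.
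\end{abstract}

\section{Introduction}

Throughout, $f\colon M^n\to M^n$ is a local diffeomorphism, of class at least $\mathrm C^1$, of a closed Riemannian manifold of dimension $n$. We write $\Per(f)$ for the set of its periodic points and $\Cl(\Per(f))$ for the closure of that set.

\subsection{Motivation}

In the work of Franks, Liao and Ma\~n\'e on the stability conjecture \cite{Fr,Liao,Man}, uniform estimates are first obtained along periodic orbits and are then carried over to their closure. Those estimates come from perturbing the system. For $\mathrm C^1$-generic systems, periodic orbits are by now known to detect the failure of hyperbolicity in considerable generality \cite{Cas,Wang,CCGWY}.

For an individual system the matter is more delicate. Cao, Luzzatto and Rios \cite{CLR} and Gogolev \cite{Gog} found diffeomorphisms with nonhyperbolic invariant sets whose periodic points are uniformly hyperbolic. In their examples a stable direction meets an unstable one. When all periodic points are repelling they have no stable directions, and one may hope for more. Indeed, a local diffeomorphism is expanding as soon as all its invariant measures have only positive exponents \cite{AAS,Cao}. We ask whether it is enough to know this, with a uniform bound, for the periodic measures.

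\subsection{Basic concepts}

The co-norm of an invertible linear map is $\|L\|_{\mathrm{co}}=\|L^{-1}\|^{-1}$. Put
\[
\lambda_{\min}(x,f)=\limsup_{k\to+\infty}\frac1k\log\|D_xf^k\|_{\mathrm{co}} .
\]
For an ergodic measure $\mu$, the almost sure value of this function is the smallest Lyapunov exponent $\lambda_{\min}(\mu,f)$. The map $f$ is \emph{uniformly expanding} on a compact invariant set $\Lambda$ if there are $C,\lambda>0$ with $\|D_xf^k\|_{\mathrm{co}}\ge Ce^{k\lambda}$ for all $x\in\Lambda$ and $k\ge1$.

\begin{definition}
The periodic points of $f$ are \emph{uniformly repelling} if
$\inf_{p\in\Per(f)}\lambda_{\min}(p,f)>0$.
\end{definition}

This is a condition on the eigenvalues of the return derivatives $D_pf^\tau$, where $f^\tau(p)=p$. It is necessary for uniform expansion on $\Cl(\Per(f))$. The problem raised by Dai in \cite[Section 1.2]{Dai}, with the uniform bound added to its hypothesis, is the following.

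\begin{question}
If the periodic points of $f$ are uniformly repelling, is $f$ uniformly expanding on $\Cl(\Per(f))$?
\end{question}

Dai obtained the conclusion under a stronger hypothesis, namely that the averages of $\log\|Df\|_{\mathrm{co}}$ over periodic orbits have a positive lower bound. This removed a shadowing assumption from a theorem of Castro, Oliveira and Pinheiro \cite{COP}. He deduced that the answer is affirmative when $n=1$, and also when $\Cl(\Per(f))$ carries a dominated splitting whose weakest bundle is a line.

\subsection{Main results and outlines}

We answer the question negatively in every dimension $n\ge2$. For $n\ge3$, no amount of regularity helps.

\begin{Mthm}\label{thm1}
For every $n\ge3$ there is a real-analytic local diffeomorphism $f$ of $\T^{n-2}\times\Sp^2$ with the following properties.
\begin{description}
\item[(1)] $\lambda_{\min}(p,f)=\log3$ for every $p\in\Per(f)$.
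\item[(2)] $\Cl(\Per(f))$ contains an invariant circle on which $f$ is an irrational rotation, and the invariant probability $\mu$ on this circle satisfies $\lambda_{\min}(\mu,f)<0$.
\end{description}
In particular, $f$ is not uniformly expanding on $\Cl(\Per(f))$.
\end{Mthm}

In class $\mathrm C^1$, which is the setting of \cite{Dai}, the failure already occurs on surfaces. It can occur with dense periodic points, and be visible at almost every point.

\begin{Mthm}\label{thm2}
Let $n\ge2$ and $\chi>0$. There is a $\mathrm C^1$ local diffeomorphism $f$ of $\T^n$, preserving Lebesgue measure, with the following properties.
\begin{description}
\item[(1)] $f$ is conjugate to $z\mapsto2z$ by a volume-preserving homeomorphism which, together with its inverse, is H\"older of every exponent less than $1$.
\item[(2)] $D_pf^\tau=2^\tau\,\Id$ whenever $f^\tau(p)=p$.
\item[(3)] $\lambda_{\min}(x,f)\le-\chi$ for Lebesgue almost every $x$.
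\end{description}
\end{Mthm}

Together with \cite{Dai}, this shows that in class $\mathrm C^1$ the answer to the question is affirmative exactly when $n=1$. By (2), no other condition on return derivatives that the linear map satisfies can replace Dai's hypothesis. The derivative in Theorem~\ref{thm2} cannot be H\"older continuous, because (1), (2) and Kalinin's periodic approximation theorem \cite{Kal} would then make all exponents equal to $\log2$. Bochi \cite{Bo25} showed that periodic approximation can fail for continuous linear cocycles; see also \cite{Bo24}. Here it fails for the derivative of the map itself, and for the volume.

The circle in Theorem~\ref{thm1} can be replaced by much richer dynamics.

\begin{Mthm}\label{thm3}
Let $d\ge2$ be even. Let $\varphi$ be a $\mathrm C^\infty$ diffeomorphism of $\Sp^{d-1}$, isotopic to the identity and without periodic points, and let $\nu$ be an ergodic measure of $\varphi$. There is a $\mathrm C^\infty$ local diffeomorphism $f$ of $\T^1\times\Sp^d$ with the following properties.
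\begin{description}
\item[(1)] $\lambda_{\min}(p,f)=\log3$ for every $p\in\Per(f)$, and $f^k$ has exactly $2(3^k-1)$ fixed points.
\item[(2)] $\Cl(\Per(f))$ contains a copy of $(\operatorname{supp}\nu,\varphi)$, over which $Df$ contracts an invariant line field by the factor $1/2$.
\end{description}
For $d=4$, the topological entropy of $f$ on $\Cl(\Per(f))$ can be made arbitrarily large.
\end{Mthm}

The maps in Theorems~\ref{thm1} and~\ref{thm3} are built from skew products over $x\mapsto3x$. The unstable manifold of an aperiodic saddle set touches the closure of the periodic points. An orbit that passes close to the point of contact must afterwards stay for a long time where the fibres are strongly expanded. This recovery after a tangency is the mechanism of \cite{CLR,Gog} and of the cocycle of Velozo Ruiz \cite{Vel}. What is new is that the saddle set is aperiodic and that no non-repelling periodic point appears anywhere in the manifold. Section~\ref{sec2} gives a criterion for this, and Section~\ref{sec3} gives families that satisfy it.

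The map in Theorem~\ref{thm2} is a limit of smooth conjugates of the linear map, in the manner of Anosov and Katok \cite{AK}. The inductive step, in Section~\ref{sec4}, performs perturbations along a tower and later undoes them, like the tidy perturbations of Bonatti, Crovisier and Wilkinson \cite{BCW}. The local perturbations are modelled on those of Bochi \cite{Bo02} and are constructed in the Appendix. The three theorems are proved in Section~\ref{sec5}.

We do not decide the question for surface maps with H\"older derivative, nor for smooth maps whose periodic points are dense.

\section{Periodic orbits of skew products}\label{sec2}

In this section we isolate inequalities which make all periodic points of a skew product uniformly repelling.

\subsection{Admissible families}

Let $T(x)=3x$ on $\T^1=\R/\mathbb Z$, and consider the arcs
\[
Z=\Big[-\frac3{10},\frac3{10}\Big],\qquad K=\Big(\frac13-\frac1{30},\frac13+\frac1{30}\Big),\qquad
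J=\Big(\frac38,\frac58\Big)\supset I=\Big[\frac25,\frac35\Big].
\]
The arcs $Z,K,J$ are pairwise disjoint, $T(I)=[1/5,4/5]$, and $T(J\setminus I)\subset Z$. The fixed point $1/2$ is the only point whose forward orbit stays in $J$.

Write the points of $\Sp^d\subset\R^d\times\R$ as $(w,z)$, and identify each open hemisphere with $\R^d$ through $y=w/|z|$. Let $(G_x)_{x\in\T^1}$ be a smooth family of diffeomorphisms of $\Sp^d$ which preserve each hemisphere and commute with $(w,z)\mapsto(w,-z)$. Each $G_x$ induces the same map of $\R^d$ in the two hemispheres, which we also call $G_x$. Define the local diffeomorphism
\begin{equation}\label{skew}
f(x,y)=\big(T(x),G_x^{-1}(y)\big).
\end{equation}
Along an orbit $(x_j,y_j)$ of $f$ we thus have $y_j=G_{x_j}(y_{j+1})$.

A pair $(x,y)$ with $|y|\le3$ is called \emph{fast} if $x\notin J$ or $|y|\le3/5$.

\begin{defn}
The family $(G_x)$ is \emph{admissible} if there are constants $A\ge1$ and $\kappa>0$ with
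\begin{equation}\label{kappa}
2\kappa A^{14}\le3^{-15},
\end{equation}
and a function $u(x,y)=1-|y|+h(x,y)$ on $[1/5,4/5]\times\R^d$, where $|h|\le1/20$ and $h$ is $1$-Lipschitz in $y$, such that the following hold.
\begin{description}
\item[(A1)] On the equator, $G_x$ is independent of $x$ and has no periodic points. On $\R^d$ we have $|G_x(y)|<\max\{|y|,3\}$, and the origin is the only periodic point of $G_{1/2}$.
\item[(A2)] $\|D_yG_x\|\le2\kappa$ if $(x,y)$ is fast, and $\|D_yG_x\|\le A$ if $x\in I$ and $|y|\le5/4$.
\item[(A3)] $|G_x(y)|\le3/5$ if $(x,y)$ is fast and $x\notin K$, and also if $x\in I$ and $|y|\le3/4$.
\item[(A4)] $|G_x(0)|\le x^2$ for $x\in Z$.
\item[(A5)] $u(x,G_x(y))\ge\frac32u(T(x),y)$ whenever $x\in I$, $|y|\ge3/4$ and $u(T(x),y)\ge0$.
\item[(A6)] $u(x,G_x(0))\ge\frac12(x-\frac13)^2$ for $x\in K$.
\end{description}
\end{defn}

In our examples the hypersurface $u=0$ contains the saddle set, and (A6) is an equality at $x=1/3$. The relevant backward orbit is given by
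\[
(\xi_0,\eta_0)=\big(1/3,G_{1/3}(0)\big),\qquad \xi_{k+1}=\frac{\xi_k+1}3,\qquad \eta_{k+1}=G_{\xi_{k+1}}(\eta_k).
\]
Note that $\xi_k\in I$ for $k\ge1$ and that $\xi_k\to1/2$.

\begin{theorem}\label{crit}
If $(G_x)$ is admissible, then $\lambda_{\min}(p,f)=\log3$ for every $p\in\Per(f)$, and $(\xi_k,\eta_k)\in\Cl(\Per(f))$ for every $k\ge0$.
\end{theorem}

\subsection{Fast and slow times}

By (A1), no periodic orbit lies over the equator. If $(x_j,y_j)_{j\in\mathbb Z}$ is a periodic orbit, then (A1), applied at a time where $|y_j|$ is largest, shows that $|y_j|<3$ for all $j$.

\begin{lemma}\label{visit}
Suppose that a periodic orbit has $x_l\in K$. Put $\delta=|x_l-1/3|$, and let $m$ be the largest integer with $3^m\delta\le3/10$. Then $m\ge2$, the points $x_{l+1},\dots,x_{l+m}$ lie in $Z$, and
\[
|y_{l+1}|\le318\,\delta^2,\qquad u(x_l,y_l)\ge9^{-m}/400 .
\]
\end{lemma}

\begin{proof}
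The point $1/3$ is not periodic, so $0<\delta<1/30$. Hence $m\ge2$ and $9^{-m}<100\delta^2$. For $1\le i\le m$ we have $x_{l+i}=\pm3^i\delta\in Z$, so (A2) and (A4) give
\[
|y_{l+i}|\le9^i\delta^2+2\kappa|y_{l+i+1}|.
\]
Since $2\kappa\le1/18$, it follows that
\[
|y_{l+1}|\le\delta^2\sum_{i=1}^m(2\kappa)^{i-1}9^i+3(2\kappa)^m\le18\delta^2+3\cdot9^{-m}\le318\delta^2.
\]
By (A2), $|y_l-G_{x_l}(0)|\le2\kappa|y_{l+1}|$. The function $u$ is $2$-Lipschitz in $y$, so (A6) and \eqref{kappa} yield
\[
u(x_l,y_l)\ge\delta^2/2-4\kappa\cdot318\delta^2\ge\delta^2/4\ge9^{-m}/400.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{crit}]
Let $(x_j,y_j)$ have period $\tau$. The return derivative of $f$ is block triangular. Its diagonal blocks are $3^\tau$ and the inverse of
\[
\Pi=D_{y_1}G_{x_0}\cdots D_{y_\tau}G_{x_{\tau-1}}.
\]
For the first assertion it therefore suffices to show that $\|\Pi\|\le3^{-\tau}$. If $x_0=1/2$, this follows from (A1) and (A2). Assume that $x_0\neq1/2$. Call a time $j$ fast if $(x_j,y_{j+1})$ is fast, and slow otherwise.

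Let $j$ be slow, so that $x_j\in J$ and $|y_{j+1}|>3/5$. Let $l>j$ be the first time with $x_l\notin J$. By (A3), the maps $G_x$ with $x\in J$ send the ball of radius $3/5$ into itself. Consequently
\[
|y_i|>3/5\qquad(j<i\le l).
\]
The pair $(x_l,y_{l+1})$ is fast, so (A3) now forces $x_l\in K$. Since $T(J\setminus I)\subset Z$, the points $x_j,\dots,x_{l-1}$ all belong to $I$. Another application of (A3) gives $|y_i|>3/4$ for $j+2\le i\le l$.

Let $m=m(l)$ be given by Lemma~\ref{visit}. Applying (A5) successively, from time $l$ down to time $j+1$, we get
\[
1>u(x_{j+1},y_{j+1})\ge(3/2)^{l-j-1}\,9^{-m}/400 .
\]
In particular $u(x_{j+1},y_{j+1})>0$, so $|y_{j+1}|\le21/20$ and $\|D_{y_{j+1}}G_{x_j}\|\le A$. Moreover $400<(3/2)^{15}$ and $9<(3/2)^6$, whence
\[
l-j\le15+6m\le14m .
\]

Thus at most $14m(l)$ slow times lead to a given visit $l$ to $K$. That visit is followed by $m(l)$ visits to $Z$, which are fast times. The blocks of fast times that follow different visits are disjoint, because $K\cap Z=\varnothing$. If one period contains $F$ fast times, it therefore contains at most $14F$ slow ones, and $\tau\le15F$. By \eqref{kappa},
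\[
\|\Pi\|\le(2\kappa)^FA^{14F}\le3^{-15F}\le3^{-\tau}.
\]

For the second assertion, fix $k$. Let $x_0$ be the periodic point of $T$ whose ternary expansion repeats a block of $k+1$ ones followed by $N$ zeros. The composition $G_{x_0}\circ\dots\circ G_{x_{k+N}}$ maps the closed ball of radius $3$ into itself. By Brouwer's theorem, $f$ has a periodic point $(x_0,y_0)$. As $N\to\infty$ we have $x_i\to\xi_{k-i}$ for $0\le i\le k$. In particular $x_k\to1/3$, so $y_{k+1}\to0$ by Lemma~\ref{visit}. Hence $(x_0,y_0)\to(\xi_k,\eta_k)$.
\end{proof}

\section{Construction of admissible families}\label{sec3}

We first write down a smooth family, and then approximate it by an analytic one.

\subsection{A smooth family}\label{sec3.1}

Let $d$ and $\varphi$ be as in Theorem~\ref{thm3}. Identify $\R^d$ with $\mathbb C^{d/2}$, and fix an irrational number $\alpha$.

\begin{lemma}\label{smooth}
For each $\omega_0\in\Sp^{d-1}$ there is an admissible $\mathrm C^\infty$ family, with $h=0$, such that $G_{1/3}(0)=\omega_0$ and
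\begin{equation}\label{saddle}
G_x(r\omega)=(2r-1)\varphi^{-1}(\omega)\qquad(x\in I,\ 3/4\le r\le5/4,\ \omega\in\Sp^{d-1}).
\end{equation}
\end{lemma}

\begin{proof}
Choose a smooth isotopy $\psi_s$ from $\psi_0=\id$ to $\psi_1=\varphi^{-1}$. Choose smooth functions $\sigma,t,b$ with values in $[0,1]$ as follows:
\begin{itemize}
\item $\sigma(r)=1$ on $[3/4,3]$, and $\sigma(r)=0$ outside $(3/5,4)$;
\item $t(x)=1$ on $I$, and $t(x)=0$ outside $J$;
\item $b$ is supported in $K$, and $b(x)\le1-(x-1/3)^2$ on $K$, with equality near $1/3$.
\end{itemize}
Given a small $\kappa>0$, choose increasing diffeomorphisms $\rho_0,\rho_1$ of $[0,\infty)$, both equal to $r/2$ for $r\ge5$, such that:
\begin{itemize}
\item $\rho_0(r)=\kappa r$ on $[0,3]$, and $\rho_0(r)\le r/2$ everywhere;
\item $\rho_1(r)=\kappa r$ on $[0,3/5]$, $\rho_1(r)=2r-1$ on $[3/4,5/4]$, and $\rho_1'\le5$ on $[0,5/4]$;
\item the fixed points of $\rho_1$ are $0,1,2$, and $\rho_1'(2)<1$.
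\end{itemize}
Put
\[
H_x(r\omega)=\big((1-t(x))\rho_0(r)+t(x)\rho_1(r)\big)\,\psi_{t(x)\sigma(r)}(\omega).
\]
These are diffeomorphisms of $\R^d$, equal to $\kappa y$ for $|y|\le3/5$. For $x\in I$ and $|y|\le5/4$ we have $\|D_yH_x\|<A$, where $A\ge1$ depends only on $\psi$ and $\sigma$. We fix $\kappa$ so that \eqref{kappa} holds.

Let $W(y)=e^{2\pi i\alpha\vartheta(|y|)}y$, where $\vartheta$ is smooth, vanishes on $[0,3]$ and equals $1$ on $[4,\infty)$. Let $X^s$ be the flow of a smooth vector field which is supported in $\{|y|<3\}$ and equals $\omega_0$ on $\{|y|\le2\}$. Define
\[
G_x=X^{b(x)}\circ W\circ H_x .
\]
For $|y|\ge8$ we have $G_x(y)=e^{2\pi i\alpha}y/2$. So $G_x$ extends across the equator as the normalization of $(w,z)\mapsto(e^{2\pi i\alpha}w,2z)$. For $|y|\le3$,
\[
G_x(y)=\begin{cases}b(x)\omega_0+\kappa y&\text{if }x\notin J,\\ H_x(y)&\text{if }x\in J.\end{cases}
\]
This gives (A2)--(A6) and \eqref{saddle}. The inequality in (A1) holds for $H_x$, and is preserved by $W$ and $X^s$. Finally, a nonzero periodic point of $G_{1/2}$ would have norm $1$ or $2$. On these two spheres $G_{1/2}$ acts as $\varphi^{-1}$, which has no periodic points.
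\end{proof}

The inequalities in (A1)--(A3) hold for this family with a positive margin.

\subsection{An analytic family}

\begin{lemma}\label{analytic}
For $d=2$ there is a real-analytic admissible family such that $G_{1/2}$ commutes with the rotations of $\R^2$ and has a radially repelling invariant circle $C$, with radial derivative greater than $1$ and irrational rotation number, for which $\operatorname{dist}(\eta_k,C)\to0$.
\end{lemma}

\begin{proof}
Start from the family of Lemma~\ref{smooth} with $\R^2=\mathbb C$, $\omega_0=1$ and $\psi_s(\omega)=e^{2\pi is\alpha}\omega$.

\medskip\noindent\emph{Step 1: a parametrization.}
Given $\gamma\in\R$ and a smooth function $a\colon\T^1\times\{|w|\le1\}\to\mathbb C$, let $G^{a,\gamma}_x(w,z)$ be the normalization of the nonzero vector
\[
\Big(e^{2\pi i\gamma}\big(e^{2\pi i\alpha}w+z^2a(x,w)\big),\ 2z\Big).
\]
In the coordinate $y$ this reads
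\[
G^{a,\gamma}_x(y)=\frac{e^{2\pi i\gamma}}2\Big(e^{2\pi i\alpha}y+|z|\,a\big(x,|z|y\big)\Big),\qquad |z|=(1+|y|^2)^{-1/2}.
\]
The smooth family is $G^{a_0,0}$ for a smooth function $a_0$ that vanishes near $|w|=1$. Call $a$ a \emph{polynomial} if it is a polynomial in $e^{\pm2\pi ix}$, $w$ and $\bar w$. In that case $G^{a,\gamma}$ is analytic on $\T^1\times\Sp^2$.

From now on, $a$ is $\mathrm C^3$-close to $a_0$, $\gamma$ is small, and $G=G^{a,\gamma}$. Then the $G_x$ are diffeomorphisms, and (A2), (A3) and the inequality in (A1) hold.

\medskip\noindent\emph{Step 2: the function $u$.}
On $[1/5,4/5]\times\{3/4\le|y|\le5/4\}$ consider the inverse branch
\[
\Theta(x,y)=\big(x',G_{x'}(y)\big),\qquad x'=(x+1)/3 .
\]
For the smooth family it is, in polar coordinates,
\[
(x,\theta,r)\mapsto\big((x+1)/3,\ \theta+2\pi\alpha,\ 2r-1\big).
\]
The cylinder $r=1$ is mapped into its own interior. Tangent vectors are not expanded, and normal vectors are doubled. We apply the persistence theorem for normally hyperbolic invariant manifolds \cite{Fen,HPS}. It gives, for each $\mathrm C^3$-nearby $\Theta$, a graph $r=1+h_0(x,\theta)$ which $\Theta$ maps into itself. The function $h_0$ is $\mathrm C^2$-small, and depends continuously on $\Theta$ in the $\mathrm C^1$ norm.

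Put $h(x,re^{i\theta})=\zeta(r)h_0(x,\theta)$, where $\zeta$ is a fixed smooth function that vanishes near $0$ and equals $1$ for $r\ge2/5$. Both $u$ and $u\circ\Theta$ vanish on the graph. Their radial derivatives are $-1$ and approximately $-2$, respectively. Integrating along rays gives (A5).

\medskip\noindent\emph{Step 3: three sufficient conditions.}
Write $v(x)=u(x,G_x(0))$ for $x\in K$. We claim that the lemma follows from these conditions:
\begin{description}
\item[(i)] $a(0,0)=\partial_xa(0,0)=0$;
\item[(ii)] $a(1/2,\cdot)$ commutes with rotations, and $\gamma$ avoids a certain countable set determined by $a(1/2,\cdot)$;
\item[(iii)] $v(1/3)=v'(1/3)=0$.
\end{description}

Since $a_0(x,0)=0$ on $Z$, condition (i) and Taylor's formula give (A4).

By (ii), $G_{1/2}$ maps circles about the origin to such circles. Its action on radii is increasing, independent of $\gamma$, and $\mathrm C^1$-close to $\rho_1$ on $[0,3]$. So exactly two of these circles are invariant. One has radius near $2$. The other, $C$, has radius near $1$ and radial derivative near $2$. On these circles and on the equator $G_{1/2}$ is a rotation, and each of the three rotation numbers has the form $\text{constant}+\gamma$. The countable set in (ii) consists of those $\gamma$ for which one of them is rational. This gives (A1).

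Near $1/3$ the function $v$ is $\mathrm C^2$-close to $(x-1/3)^2$, and on $K$ it is uniformly close to $1-b$. So (iii) gives (A6). It also says that $(\xi_0,\eta_0)$ lies on the invariant graph, and then so does every $(\xi_k,\eta_k)$. The slice of the graph over $1/2$ is a closed curve near the unit circle which $G_{1/2}$ maps into itself. As $C$ is radially repelling, this slice is $C$. Hence $\operatorname{dist}(\eta_k,C)\to0$, and the claim is proved.

\medskip\noindent\emph{Step 4: choice of a polynomial.}
Approximate $a_0$ in $\mathrm C^3$ by a polynomial $a_1$. Subtracting
\[
a_1(0,0)+\partial_xa_1(0,0)\,\frac{\sin2\pi x}{2\pi}
\]
makes (i) true. Next, still calling the result $a_1$, add
\[
\sin^2(\pi x)\left(\frac1{2\pi}\int_0^{2\pi}e^{-i\theta}a_1(1/2,e^{i\theta}w)\,d\theta-a_1(1/2,w)\right).
\]
This keeps (i) and makes $a_1(1/2,\cdot)$ commute with rotations. Both corrections are small polynomials, because $a_0$ has both properties.

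Let $e_0(x),e_1(x)$ be smooth real functions supported in $K$ and equal to $2$ and $2(x-1/3)$, respectively, near $1/3$. Fix a small $\epsilon>0$, and let $s=(s_0,s_1)$ range over the disc $|s|\le\epsilon$ in $\R^2$. For $a=a_0+s_0e_0+s_1e_1$ and $\gamma=0$ we have $h=0$, and therefore
\[
\big(v(1/3),v'(1/3)\big)=-s .
\]
Now replace $a_0$ by $a_1$. Replace each $e_j$ by a $\mathrm C^3$-close product of $\sin^2(2\pi x)$ and a trigonometric polynomial. Then (i) holds for every $s$, and $a(1/2,\cdot)$ does not depend on $s$. So a single small $\gamma$ makes (ii) true for every $s$.

If the approximations are good enough and $\gamma$ is small enough, the continuous map $s\mapsto s+(v(1/3),v'(1/3))$ sends the disc $|s|\le\epsilon$ into itself. At a fixed point of this map, (iii) holds.
\end{proof}

\section{A tower-conjugacy combination}\label{sec4}

This section contains the inductive step for Theorem~\ref{thm2}. Let $E(z)=2z$ on $\T^2$. A \emph{dyadic square of generation $g$} is a set $2^{-g}([i,i+1)\times[j,j+1))$, and a \emph{dyadic set} is a finite union of dyadic squares.

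\subsection{Marked conjugacies}

\begin{defn}
A \emph{marked conjugacy} is a triple $(\Phi,U,V)$, where $\Phi$ is a $\mathrm C^\infty$ diffeomorphism of $\T^2$ with $\det D\Phi\equiv1$, and $U,V$ are disjoint nonempty dyadic sets on which $D\Phi$ takes constant values $A$ and $B$, respectively. Its \emph{size} is $d=\log\|BA^{-1}\|=\log\|AB^{-1}\|$. Its \emph{frequency} is
\[
p=\Leb\{z\in U:\ \text{the next visit of the $E$-orbit of $z$ to $U\cup V$ is in $V$}\}.
\]
\end{defn}

A \emph{switch} of the orbit of $z$ is a time interval $[i,j]$ such that $E^iz\in U$, $E^jz\in V$, and $U\cup V$ is not visited in between. Different switches are disjoint. By ergodicity, $p>0$ and almost every orbit has $pN+o(N)$ switches up to time $N$.

The next lemma shows that the product $pd$ controls the growth of the derivative on time scales much shorter than $d$.

\begin{lemma}\label{growth}
Let $f=\Phi E\Phi^{-1}$, and suppose that $\log\|\frac12Df\|\le L$ everywhere. Then, for every $k\ge1$,
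\[
\frac1k\int\log\|2^{-k}Df^k\|\,d\Leb\ge p\,(d-2kL).
\]
\end{lemma}

\begin{proof}
Put $a_z(i,j)=\log\|D\Phi(E^jz)D\Phi(E^iz)^{-1}\|$. This quantity is nonnegative, subadditive, and at most $(j-i)L$. The integral in the statement equals $\int a_z(0,k)\,dz$.

On a switch $[i,j]$ we have $a_z(i,j)=d$. Cut the switch at the times congruent to a given $r$ modulo $k$. The incomplete pieces have total length at most $2k$, so
\[
d-2kL\le\sum_{i\le t<j,\ t\equiv r}a_z(t,t+k).
\]
Sum over the $k$ residues and over all switches up to time $N$. Dividing by $kN$ and applying Birkhoff's theorem proves the lemma.
\end{proof}

\subsection{Amplification}

Let $\mathcal D$ be the group of area-preserving $\mathrm C^\infty$ diffeomorphisms of $[0,1]^2$ which are joined to the identity by a smooth area-preserving isotopy with compact support in $(0,1)^2$. For $P\in\mathcal D$ and a dyadic square $Q$, let $P_Q$ be the copy of $P$ obtained by rescaling the unit square to $Q$. Since $E$ is locally a homothety,
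\begin{equation}\label{selfsim}
E\circ P_Q=P_{E(Q)}\circ E\quad\text{on }Q
\end{equation}
whenever $Q$ has positive generation. The following lemma is proved in the Appendix.

\begin{lemma}\label{shear}
There is a constant $c_0\ge1$ with the following property. Let $0<\eta\le1/8$, $0<\delta\le\eta^2$ and $A\in\mathrm{SL}(2,\R)$, and let $N$ be a nilpotent matrix of norm $1$. Then some $P\in\mathcal D$ satisfies $DP=A^{-1}(\Id+\delta N)A$ on an open set of area at least $1-\eta$, and
\[
\|A\,D(P^{\pm1})\,A^{-1}-\Id\|\le c_0\delta/\eta^2\quad\text{everywhere}.
\]
\end{lemma}

We can now make the size much larger, with little loss in $pd$ and little change in the conjugated map.

\begin{theorem}\label{amplify}
Let $(\Phi,U,V)$ have size $d$ and frequency $p$. Let $M\ge8$ be an integer, and let $0<\epsilon<1$. There is a marked conjugacy $(\Phi',U',V')$, of size $d'$ and frequency $p'$, such that:
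\begin{description}
\item[(a)] $d'\ge2M(d-5\log M)$ and $p'\ge(1-4/M)\,p/(2M)$;
\item[(b)] $\Phi'-\Phi$ and $\Phi'^{-1}-\Phi^{-1}$ have $(1-\epsilon)$-H\"older norm less than $\epsilon$;
\item[(c)] the maps $f=\Phi E\Phi^{-1}$ and $f'=\Phi'E\Phi'^{-1}$ satisfy
$\|Df'-Df\|_\infty\le(2c_0/M)\|Df\|_\infty$.
\end{description}
\end{theorem}

\begin{proof}
\emph{Step 1: two shears.}
Put $\eta=M^{-2}$ and $\delta=M^{-5}$. Write $BA^{-1}=O_1\operatorname{diag}(e^d,e^{-d})O_2$ with rotations $O_1,O_2$, and set
\[
N_A=O_2^{-1}\begin{pmatrix}0&1\\0&0\end{pmatrix}O_2,\qquad
N_B=O_1\begin{pmatrix}0&0\\1&0\end{pmatrix}O_1^{-1}.
\]
Let $P_A,P_B\in\mathcal D$ be given by Lemma~\ref{shear} for $(A,N_A)$ and $(B,N_B)$. The matrix
\[
S=B^{-1}(\Id+\delta N_B)B\cdot A^{-1}(\Id+\delta N_A)A
\]
has determinant $1$ and trace $2+\delta^2e^{2d}$. Its spectral radius is therefore at least $\delta^2e^{2d}$.

Since $P_A$ and $P_B$ preserve area, the derivative of $(P_BP_A)^M$ equals $S^M$ on an open set of area at least $1-2M\eta$. Fix a dyadic subset $X$ of this open set with area at least $1-3/M$.

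\medskip\noindent\emph{Step 2: the tower.}
We will choose large integers $R_0$, $R$ and $g$, in this order. Rokhlin's lemma for aperiodic endomorphisms \cite{HS} gives a measurable set whose preimages of orders $0,\dots,R-1$ are disjoint and have total measure greater than $1-1/R$. Approximate it closely by a dyadic set $Y_1$, and put
\[
Y=Y_1\setminus\bigcup_{0<i<R}E^{-i}Y_1 .
\]
Then $Y$ is dyadic, and the sets $E^{-i}Y$, $0\le i<R$, are disjoint and have total measure at least $1-2/R$.

Take $g$ so large that $U$, $V$ and $Y$ are unions of squares of generation $g$. A \emph{cell of depth $i$}, where $0\le i<R$, is a square of generation $g+i$ contained in $E^{-i}Y$. Every cell lies in $U$, in $V$, or outside both. The \emph{parent} of a cell $Q$ of positive depth is the cell $E(Q)$. The cells thus form finitely many trees, rooted at depth $0$.

\medskip\noindent\emph{Step 3: the new conjugacy.}
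We give each cell $Q$ a label $\Psi^Q\in\mathcal D$. The roots get the label $\id$. Along each branch, in the order of increasing depth, we run cyclically through the following list of $4M+2$ instructions:
\[
\underbrace{(U,P_A),\,(V,P_B)}_{\text{repeated $M$ times}},\quad (U,\id),\quad
\underbrace{(V,P_B^{-1}),\,(U,P_A^{-1})}_{\text{repeated $M$ times}},\quad (V,\id).
\]
Precisely, call a cell \emph{active} if its depth lies in $[1,R-R_0-1]$. Suppose that we reach an active cell $Q$ while the pending instruction is $(W,P)$. If $Q\subset W$, we put $\Psi^Q=P\circ\Psi^{E(Q)}$ and pass to the next instruction. Otherwise we put $\Psi^Q=\Psi^{E(Q)}$ and keep the instruction pending. The sets in the list alternate between $U$ and $V$, and the label is $\id$ after each complete cycle.

At most $4M+2$ labels occur in this way. Fix for each an isotopy to the identity within $\mathcal D$. On the last $R_0$ cells of a branch, let the label follow the appropriate isotopy in $R_0$ equal steps. All cells of depth $R-1$ then have the label $\id$.

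Let $\Psi$ equal $(\Psi^Q)_Q$ on each cell $Q$, and the identity elsewhere. This is a smooth area-preserving diffeomorphism that preserves every cell. Put $\Phi'=\Phi\circ\Psi$.

Let $U'$ be the union of the rescaled copies of $X$ in the cells where the instruction $(U,\id)$ is executed. Let $V'$ be the union of the cells where the last instruction $(U,P_A^{-1})$ of the list is executed. Both kinds of cells lie in $U$, and their labels are $(P_BP_A)^M$ and $\id$, respectively. So $D\Phi'=AS^M$ on $U'$ and $D\Phi'=A$ on $V'$. By Step 1,
\[
d'=\log\|AS^MA^{-1}\|\ge M\log(\delta^2e^{2d})=2M(d-5\log M).
\]

\medskip\noindent\emph{Step 4: proof of \textup{(b)} and \textup{(c)}.}
The maps $\Psi^{\pm1}$ move points by $O(2^{-g})$, and their Lipschitz constants are bounded independently of $g$. By interpolation, the norms in (b) are $O(2^{-\epsilon g})$. So (b) holds for large $g$.

If $z$ lies in a root or outside the tower, then $Ez$ lies at depth $R-1$ or outside the tower. In this case $\Psi$ fixes both $z$ and $Ez$. Together with \eqref{selfsim}, this gives $\Psi E\Psi^{-1}=E\circ\Gamma$, where
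\[
\Gamma=\big(\Psi^{E(Q)}\circ(\Psi^Q)^{-1}\big)_Q
\]
on each cell $Q$ of positive depth, and $\Gamma=\id$ elsewhere. Hence $f'=f\circ\Xi$ with $\Xi=\Phi\Gamma\Phi^{-1}$.

On an active cell where $\Gamma\ne\id$, there are two possibilities. Either $D\Phi\equiv A$ and $\Gamma$ is a copy of $P_A^{\pm1}$, or $D\Phi\equiv B$ and $\Gamma$ is a copy of $P_B^{\pm1}$. In both cases Lemma~\ref{shear} gives, on the $\Phi$-image of the cell,
\begin{equation}\label{small}
\|D\Xi-\Id\|\le c_0\delta/\eta^2=c_0/M .
\end{equation}
On the last $R_0$ levels, $\Gamma$ tends to the identity in $\mathrm C^1$ as $R_0\to\infty$, uniformly in $R$ and $g$. We fix $R_0$ so that \eqref{small} holds there too. Finally, $\Xi\to\id$ uniformly as $g\to\infty$. Since $Df'=(Df\circ\Xi)\,D\Xi$ and $Df$ is uniformly continuous, (c) holds for large $g$.

\medskip\noindent\emph{Step 5: the frequency.}
Each visit of an orbit to $Y^*=E^{-(R-1)}Y$ starts a \emph{passage} of length $R$, which follows a branch from its deepest cell to its root. For $z\in Y^*$, let $s(z)$ be the number of $(U,V)$-switches contained in the active part of its passage. The function $s$ is constant on each cell of $Y^*$.

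Along a typical orbit, passages have density at most $1/R$, and the times spent outside active cells have density at most $(R_0+3)/R$. In each passage, at most one switch ends in the active part without being contained in it. Birkhoff's theorem gives
\[
\int_{Y^*}s\,d\Leb\ge p-\frac{R_0+4}R .
\]

Read from the root, the active part of the branch of $z$ contains an alternating sequence $U,V,U,\dots$ of at least $2s(z)-1$ cells. So at least that many instructions are executed on it, and they make up at least $s(z)/(2M+1)-2$ complete cycles.

The position of the orbit relative to its cell stays the same throughout a passage. If this position lies in $X$, every complete cycle produces a visit to $V'$ and a visit to $U'$, and these visits alternate. The passage then contains at least $s(z)/(2M+1)-3$ switches for $(U',V')$. In each cell of $Y^*$, the points whose position lies in $X$ occupy the proportion $\Leb(X)$. Applying Birkhoff's theorem again, we find
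\[
p'\ge\frac{1-3/M}{2M+1}\Big(p-\frac{R_0+4}R\Big)-\frac3R .
\]
This bound does not involve $g$. Since $(1-3/M)/(2M+1)>(1-4/M)/(2M)$, a large $R$ gives the second inequality in (a). In particular, $U'$ and $V'$ are nonempty.
\end{proof}

\section{Proofs of the main theorems}\label{sec5}

\subsection{Proof of Theorem~\ref{thm1}}

Let $n=3$, and let $f$ be the skew product \eqref{skew} of the family in Lemma~\ref{analytic}. It is an analytic local diffeomorphism of $\T^1\times\Sp^2$. Theorem~\ref{crit} gives statement (1).

By Theorem~\ref{crit} and Lemma~\ref{analytic}, the closed invariant set $\Cl(\Per(f))$ meets the circle $\{1/2\}\times C$. As $f$ rotates this circle irrationally, the whole circle lies in $\Cl(\Per(f))$. Along it, $Df$ is triangular in the coordinates $(x,r,\theta)$. The diagonal entries are $3$, a constant in $(0,1)$, and $1$. So the invariant measure has a negative exponent, which proves statement (2).

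For $n>3$, take the product of this map with $x\mapsto3x$ on $\T^{n-3}$. \qed

\subsection{Proof of Theorem~\ref{thm2}}

It is enough to treat $n=2$, since we may take the product with $z\mapsto2z$ on $\T^{n-2}$.

Let $q\colon\T^1\to\R$ be smooth, with $q'=1$ on $[0,1/4]$ and $q'=0$ on $[1/2,3/4]$. Put
\[
\Phi_0(x,y)=(x,y+tq(x)),\qquad U_0=[0,1/4)\times\T^1,\qquad V_0=[1/2,3/4)\times\T^1 .
\]
This marked conjugacy has size $d_0\ge\log t$, and its frequency $p_0>0$ does not depend on $t$. Choose $t$ so large that $d_0\ge100$ and $p_0d_0/4\ge\chi+\log2$.

Apply Theorem~\ref{amplify} repeatedly, with $M_j=2^{j+4}$ and $\epsilon_j=2^{-j-1}$ for $j\ge0$. We obtain marked conjugacies $(\Phi_j,U_j,V_j)$, with sizes $d_j$ and frequencies $p_j$, and maps $f_j=\Phi_jE\Phi_j^{-1}$. By (a) and induction, $d_j\ge4^jd_0$. Moreover,
\[
p_{j+1}d_{j+1}\ge p_jd_j\Big(1-\frac4{M_j}\Big)\Big(1-\frac{5\log M_j}{d_j}\Big).
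\]
Both $\sum_j4/M_j$ and $\sum_j5\log M_j/d_j$ are at most $1/2$. Therefore
\begin{equation}\label{pd}
p_jd_j\ge p_0d_0/4\ge\chi+\log2\qquad\text{for all }j.
\end{equation}

By (b), the maps $\Phi_j$ and $\Phi_j^{-1}$ converge in every H\"older norm of exponent less than $1$. Their limits are mutually inverse area-preserving homeomorphisms $\Phi$ and $\Phi^{-1}$. Put $f=\Phi E\Phi^{-1}$. This map preserves Lebesgue measure, is ergodic, and satisfies statement (1).

Since $\sum_j1/M_j<\infty$, property (c) shows that the derivatives $Df_j$ are uniformly bounded and form a uniformly Cauchy sequence. So $f_j\to f$ in $\mathrm C^1$. In particular $\det Df\equiv4$, and $f$ is a local diffeomorphism.

If $f^\tau(p)=p$, then $z=\Phi^{-1}(p)$ is fixed by $E^\tau$, and
\[
D_{\Phi_j(z)}f_j^\tau=D_z\Phi_j\,(2^\tau\Id)\,(D_z\Phi_j)^{-1}=2^\tau\Id .
\]
Letting $j\to\infty$ proves statement (2).

Finally, fix $k$ and apply Lemma~\ref{growth} to $f_j$, with a constant $L$ independent of $j$. Since $d_j\to\infty$, inequality \eqref{pd} gives in the limit
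\[
\frac1k\int\log\|2^{-k}Df^k\|\,d\Leb\ge\chi+\log2 .
\]
This holds for every $k$. By the subadditive ergodic theorem, the larger Lyapunov exponent of Lebesgue measure is at least $\chi+\log4$. The two exponents add up to $\log4$, so the smaller one is at most $-\chi$. This proves statement (3). \qed

\subsection{Proof of Theorem~\ref{thm3}}

Choose $\omega_0$ so that its backward $\varphi$-orbit accumulates on all of $\operatorname{supp}\nu$, as $\nu$-almost every point does. Let $f$ be the skew product of the family in Lemma~\ref{smooth}. Theorem~\ref{crit} gives the exponents in statement (1).

The map $T^k$ has $3^k-1$ fixed points. Over each of them, and in each hemisphere, $G_{x_0}\circ\dots\circ G_{x_{k-1}}$ maps the closed ball of radius $3$ into its interior. All its fixed points lie in this ball and are hyperbolic sinks, so each has index $1$. By the Lefschetz formula there is exactly one. This gives the count in statement (1).

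By \eqref{saddle}, $\eta_k=\varphi^{-k}(\omega_0)$. So Theorem~\ref{crit} shows that $\{1/2\}\times\operatorname{supp}\nu\subset\Cl(\Per(f))$. By \eqref{saddle} again, $f$ acts on this set as $\varphi$ and halves radial vectors. This proves statement (2).

For the last assertion, modify the Hopf flow on $\Sp^3$ inside an invariant solid torus, so that the return map to a meridian disc has a horseshoe. By the Kupka--Smale theorem, a small smooth perturbation gives a nonsingular flow which still has a horseshoe and has only countably many closed orbits. Its time-$t$ map $\varphi$ has no periodic points for all but countably many $t$, and its entropy tends to infinity with $t$. It remains to take $t$ large and to choose an ergodic measure $\nu$ of large entropy. \qed

\section{Appendix: realizing a shear on most of a square}

\begin{proof}[Proof of Lemma~\ref{shear}]
The linear vector field $z\mapsto\delta Nz$ has zero divergence, so it has a quadratic Hamiltonian $H$. Its time-$t$ map is $\Id+t\delta N$. Choose a smooth function $\beta$ with values in $[0,1]$, supported in the open unit disc $\mathbb D$ and equal to $1$ for $|z|\le1-\eta/8$, whose derivatives of orders one and two are $O(\eta^{-2})$. The Hessian of $\beta H$ is then $O(\delta/\eta^2)$, with an absolute implied constant.

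Let $P_0$ be the time-one map of the Hamiltonian flow of $\beta H$. Since $\delta\le\eta^2$, Gronwall's inequality gives $\|D(P_0^{\pm1})-\Id\|\le c_0\delta/\eta^2$ with an absolute constant $c_0\ge1$. Since $\delta\le\eta/8$, an orbit that starts in $|z|<1-\eta/4$ stays in $|z|<1-\eta/8$ up to time one. So $P_0=\Id+\delta N$ on an open disc which occupies a proportion at least $1-\eta/2$ of $\mathbb D$.

By Vitali's covering theorem, there are finitely many disjoint closed homothetic copies of the ellipse $A^{-1}\overline{\mathbb D}$ in $(0,1)^2$, with total area at least $1-\eta/2$. Define $P$ on each of them as the rescaled copy of $A^{-1}P_0A$, and as the identity elsewhere. The Hamiltonian flow supplies the isotopy required in the definition of $\mathcal D$. Rescaling does not change derivatives, and $(1-\eta/2)^2\ge1-\eta$, so $P$ has both stated properties.
\end{proof}

\end{document}
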